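\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}{Construction}
\newtheorem{problem}{Problem}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathrm{hom}}

\title{Convex position is not the worst case\\ for separated matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given red and blue points in the plane, the separated matching problem asks for many disjoint red--blue segments that are all crossed by one line. For points on a circle this is the necklace folding problem. We construct $n$ red and $n$ blue points in general position, arbitrarily close to a circle, for which every separated matching has at most $\frac47n+o(n)$ edges. On the circle itself we show that $(2-\sqrt2)n$ edges can always be found. Since $\frac47<2-\sqrt2$, convex position is not extremal. The same holds in the homogeneous model, where points of equal color are matched. We also find the exact constant on the circle for every ratio of the two colors, in both models.
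\end{abstract}

\section{Introduction}

Let $P$ be a set of $N$ red and blue points in the plane, no three on a line. A matching of points of $P$ is \emph{separated} if its segments are pairwise disjoint and some line passes through the interior of each of them. In the \emph{heterogeneous} model every segment must join different colors, and in the \emph{homogeneous} model it must join equal colors. Let $\sigma(P)$ be the largest number of points covered by a separated matching.

If $P$ is in convex position, only the cyclic order of the colors matters. We then call $P$ a \emph{necklace} and its points \emph{beads}. For $0<p<1$, let $\mu_p$ be the upper limit of $\min\sigma(P)/N$ over necklaces with $\lfloor pN\rfloor$ red beads, in the heterogeneous model, and put $\mu=\mu_{1/2}$. Let $\nu$ be the same quantity for arbitrary sets of $N/2$ red and $N/2$ blue points in general position. A superscript $\ho$ refers to the homogeneous model.

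Clearly $\nu\le\mu$ and $\nu^{\ho}\le\mu^{\ho}$, and all four numbers are at least $1/2$. Indeed, two sets of equal size on opposite sides of a line have a non-crossing perfect matching between them, for instance the shortest one. In the heterogeneous model, apply this to the majority colors on the two sides of a halving line. In the homogeneous model, apply it to two halves of the red points.

\bigskip

Necklaces came up in the work of Lyngs{\o} and Pedersen \cite{LP} on protein folding. They also came up in the work of Kyn\v cl, Pach and T\'oth \cite{KPT} on a question of Erd\H os about long non-crossing alternating paths. Both papers conjectured that $\mu=2/3$, and M\"ullner and Ryzhikov \cite{MR} conjectured that $\mu^{\ho}=2/3$. Cs\'oka, Bl\'azsik, Kir\'aly and Lenger \cite{CBKL} refuted this by proving $\mu,\mu^{\ho}\le2-\sqrt2$. They also gave upper bounds on $\mu_p$ and $\mu_p^{\ho}$ for $1/3\le p\le2/3$. In the other direction, Mulzer and Valtr \cite{MV} proved $\mu,\mu^{\ho}\ge1/2+\eps$ for an absolute constant $\eps>0$.

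Much less is known in general position; see \cite{Soukup} for the related work on alternating paths. We know of no upper bound on $\nu$ other than the one inherited from the circle. Points in convex position determine the largest possible number of crossings, so one might expect that no better bound exists.

\begin{problem}\label{prob}
Is convex position asymptotically the worst case for separated matchings? In other words, is $\nu=\mu$, and is $\nu^{\ho}=\mu^{\ho}$?
\end{problem}

The answer is negative in both models. Our main result is the following.

\begin{thm}\label{main}
In each of the two models there are sets of $n$ red and $n$ blue points in general position, arbitrarily close to a circle, in which every separated matching has at most $\frac47n+o(n)$ edges. Thus $\nu\le4/7$ and $\nu^{\ho}\le4/7$.
\end{thm}

To answer Problem \ref{prob} we also need a lower bound on the circle that exceeds $4/7$. We prove a sharp one for every ratio of the colors, which settles the unbalanced problem of \cite{CBKL}.

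\begin{thm}\label{circle}
Let $0<p<1$ and $q=1-p$. Then
\[
\mu_p=2-2\sqrt{p^2+q^2},\qquad
\mu_p^{\ho}=\begin{cases}2-2\sqrt{2pq}&\text{if }1/3\le p\le2/3,\\ \max(p,q)&\text{otherwise.}\end{cases}
\]
\end{thm}

For $p=1/2$ the two theorems give
\[
\tfrac12\le\nu,\ \nu^{\ho}\le\tfrac47=0.5714\ldots<0.5857\ldots=2-\sqrt2=\mu=\mu^{\ho}.
\]

\begin{rem}
We do not determine $\nu$, and we cannot prove $\nu>1/2$. Theorem \ref{main} also gives no upper bound for alternating paths in general position, since a path may use short edges that no common line crosses. It does show that separated matchings cannot carry the constant $2-\sqrt2$ from the circle to arbitrary point sets.
\end{rem}

\begin{rem}
Several ingredients have earlier sources. The words of Section \ref{simple} are the dusty arcs of \cite{CBKL}, with two different amounts of dust. The same device was used for deletion codes by Bukh, Guruswami and H\aa stad \cite{BGH}, building on Bukh and Ma \cite{BM}. Lemma \ref{sundial} is a finite relative of Falconer's sets with prescribed projections \cite{Falconer}. The lower bound in Section \ref{unbalanced} refines the averaging over parallel matchings used in \cite{MV}, by means of the classical reflection of a walk between two barriers.
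\end{rem}

Section \ref{simple} constructs pairs of words that are hard to align. Section \ref{general} assembles them into a point set in which each cluster shows a different word to each of the other clusters, and proves Theorem \ref{main}. Section \ref{unbalanced} returns to the circle and proves Theorem \ref{circle}.

\section{The simple construction}\label{simple}

In this section words are over the letters $1$ and $2$, and equal letters may be matched. This covers both models: in the heterogeneous one, we exchange the names of the colors in the second word. For a finite word $U$, let $U^\infty$ be its periodic extension, indexed by $\Z$. We write $x_+=\max(x,0)$.

Let $X$ be an interval of positions in $U^\infty$ and $Y$ an interval of positions in $V^\infty$. An \emph{alignment} of $X$ and $Y$ assigns non-negative weights to the pairs $(x,y)\in X\times Y$ that carry equal letters, subject to two conditions:
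\begin{itemize}
\item every position has total weight at most $1$;
\item there are no two pairs $(x,y)$, $(x',y')$ of positive weight with $x<x'$ and $y>y'$.
\end{itemize}

\begin{constr}\label{dust}
Let $p_1,p_2,q_1,q_2$ be positive rationals with $p_1+p_2=q_1+q_2=1$. Let $0\le\alpha\le\min(p_1,p_2)$ and $0<\beta\le1$ be rationals such that
\begin{equation}\label{cond}
(p_1-\alpha)(q_1-\beta)_++(p_2-\alpha)(q_2-\beta)_+\le\alpha\beta.
\end{equation}
Write $\alpha=\alpha_1+\alpha_2$ with rationals $\alpha_c\ge(p_c-\alpha)(q_c-\beta)_+/\beta$, and let $k$ be a common denominator of $p_1,p_2,\alpha_1,\alpha_2$.

Let $u,v$ be positive integers. The word $G_c$ consists of $(p_c-\alpha+\alpha_c)ku$ copies of the letter $c$, followed by $\alpha_cku$ copies of the other letter. The latter are called \emph{dust}. Put $U=U(u,v)=G_1^vG_2^v$. The non-empty copies of $G_1^v$ and $G_2^v$ in $U^\infty$ are called \emph{arcs}.
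\end{constr}

The word $U$ has length $kuv$. The letter $c$ has density $p_c$ in it, the dust has density $\alpha$, and every run has length at least $u$.

\begin{lem}\label{pair}
Let $V$ be a word with letter densities $q_1,q_2$, and suppose that all runs of $V^\infty$ have length at least $\ell$. If
\begin{equation}\label{scales}
ku+1\le\eps\ell\qquad\text{and}\qquad2(ku+|V|+2)\le\eps|U|,
\end{equation}
then every alignment of an interval $X$ of $U^\infty$ and an interval $Y$ of $V^\infty$ has total weight at most
\[
(\alpha+\eps)|X|+(\beta+\eps)|Y|+O(1).
\]
The constant depends only on $U$ and $V$. The same holds with $V$ reversed.
\end{lem}

\begin{proof}
The hypotheses on $V$ are invariant under reversal, so it is enough to prove the first statement.

Suppose that $X$ meets $A$ arcs and $Y$ meets $J$ runs. Group the pairs $(x,y)$ of positive weight according to the arc containing $x$ and the run containing $y$. These pairs form a chain, so there are at most $A+J$ groups.

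Fix a group whose arc is a copy of $G_c^v$. Let $\omega$ be its weight and $X'$ the interval spanned by its first coordinates. Let $d_c\le1/2$ be the density of dust in $G_c$, and put
\[
\theta_c=1-\frac{d_c}{1-d_c}=\frac{p_c-\alpha}{p_c-\alpha+\alpha_c}.
\]
The choice of $\alpha_c$ gives $\theta_cq_c\le\beta$. Note also that $|G_c|\le ku$.

If the run of the group does not consist of the letter $c$, then only dust is used, and $\omega\le d_c|X'|+ku$. Otherwise $\omega\le(1-d_c)|X'|+ku$. Multiplying this by $1-\theta_c\le1$, we get
\[
\omega\le d_c|X'|+ku+\theta_c\omega.
\]

Now add these bounds over all groups. Consecutive intervals $X'$ share at most one position, and the dust has density $\alpha$. Hence the terms $d_c|X'|$ add up to at most $\alpha|X|+|U|+A+J$.

For a fixed arc, let $Y'$ be the interval spanned by the positions aligned with it. This interval contains at most $q_c|Y'|+|V|$ letters $c$. So the terms $\theta_c\omega$ of this arc add up to at most $\beta|Y'|+|V|$. The lengths of all the intervals $Y'$ add up to at most $|Y|+A$.

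Altogether the weight is at most
\[
\alpha|X|+\beta|Y|+|U|+(ku+1)(A+J)+(|V|+1)A.
\]
Since $A\le2|X|/|U|+4$ and $J\le|Y|/\ell+2$, the lemma follows from \eqref{scales}.
\end{proof}

For every $\eps>0$ we can satisfy \eqref{scales}: take $u=1$, let $V$ consist of two long runs, and then take $v$ large.

The constant $4/7$ comes from the next lemma.

\begin{lem}\label{sevenths}
Let $\alpha+\beta=4/7$ and $0\le\alpha\le\beta$. Then \eqref{cond} holds in each of the following cases:
\begin{itemize}
\item[(a)] $p_1=q_2$ and $\{p_1,p_2\}=\{4/7,3/7\}$;
\item[(b)] $\alpha=0$ and $\{q_1,q_2\}=\{4/7,3/7\}$.
\end{itemize}
\end{lem}

\begin{proof}
In case (b) both sides of \eqref{cond} are zero. In case (a) we may assume $p_1=4/7$. Put $b=7\beta$, so that $7\alpha=4-b$ and $2\le b\le4$. Then \eqref{cond} reads
\[
b(3-b)_++(b-1)(4-b)\le(4-b)b,
\]
that is, $b(3-b)_+\le4-b$. This is clear for $b\ge3$, and for $b\le3$ it says that $(b-2)^2\ge0$.
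\end{proof}

\section{Proof of Theorem \ref{main}}\label{general}

We place many tiny clusters around a circle, and give each pair of clusters its own pair of words from Section \ref{simple}. The matching between two clusters is then paid for at rate $\alpha$ in one of them and at rate $\beta$ in the other, where $\alpha+\beta=4/7$. The rates will be the partial derivatives of a single potential function, so the payments telescope.

For this to work, the rates must move gradually between $(0,4/7)$ and $(4/7,0)$. Lemma \ref{sevenths} provides the intermediate rates only in case (a), and we arrange the colors so that they are needed only there.

First we show that one cluster can display unrelated words in different directions. We use Kronecker's theorem \cite[Chapter 23]{HW}: if $\kappa_1,\dots,\kappa_d$ are linearly independent over $\Q$, then the points $(\kappa_1t,\dots,\kappa_dt)$, $t\in\R$, are dense in $\R^d/\Z^d$.

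\begin{lem}\label{sundial}
Let $\kappa_1,\dots,\kappa_d$ be linearly independent over $\Q$. Let $W_1,\dots,W_d$ be words of length $K$, each with $r\ge1$ red and $b\ge1$ blue letters, and put $m=(rb)^{d-1}$. Then there is a multiset $Q$ of $mr$ red and $mb$ blue points of the form $(0,t)$ such that the union of the translates $Q+(Kh,0)$, $h\in\Z$, has the following properties for every $j$.
\begin{itemize}
\item[(i)] For each point $(s,t)$, the number $s-\kappa_jt$ is within $1/4$ of an integer $\xi$. We call $\xi$ the \emph{$j$-slot} of the point.
\item[(ii)] Each integer $\xi$ is the $j$-slot of exactly $m$ points, and all of them have color $W_j^\infty(\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the tuples $\tau\in(\Z/K\Z)^d$ for which the letters $W_1^\infty(\tau_1),\dots,W_d^\infty(\tau_d)$ all have the same color. For each such tuple, Kronecker's theorem gives a real number $t_\tau$ such that, for every $j$, the number $-\kappa_jt_\tau$ is within $1/4$ of an integer congruent to $\tau_j$ modulo $K$. At $(0,t_\tau)$ put $b^{d-1}$ red points if the common color is red, and $r^{d-1}$ blue points if it is blue. This gives $mr$ red and $mb$ blue points, and (i) holds.

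Fix $j$ and $\xi$. A tuple contributes to this slot exactly when $\tau_j\equiv\xi$, and then exactly one of its translates does. If $W_j^\infty(\xi)$ is red, there are $r^{d-1}$ such tuples, each carrying $b^{d-1}$ red points. The blue case is symmetric.
\end{proof}

Fix one of the two models and a large integer $\lambda$. Put
\[
w=\lambda^2,\qquad D=2w(2\lambda+1).
\]
We use $D$ \emph{sites}, indexed by the integers modulo $D$. Site $i$ belongs to \emph{block} $\lfloor i/w\rfloor$. The proportion of red points at a site will be $4/7$ in even blocks and $3/7$ in odd blocks. A site is \emph{marginal} if it is among the first $\lambda$ or the last $\lambda$ sites of its block.

Two sites are \emph{opposed} if the majority color of one can be matched only with the minority color of the other. This means that the sum of their block indices is even in the heterogeneous model, and odd in the homogeneous model.

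The \emph{walls} are the odd multiples of $w$ in the heterogeneous model, and the even multiples of $w$ in the homogeneous model. Let $\chi\colon\R\to[-1,1]$ be a function that changes sign exactly at the walls and satisfies
\[
|\chi(x)|=\min\bigl(1,\ \mathrm{dist}(x,\text{walls})/\lambda\bigr).
\]
Then $\chi$ is $(1/\lambda)$-Lipschitz and $\chi(x+2w)=-\chi(x)$. Hence also $\chi(x+D)=-\chi(x)$. For integers $j<i<j+D$, define the \emph{rates}
\[
a_{ij}=\tfrac27\bigl(1+\chi(i+j+1)\bigr),\qquad a_{ji}=\tfrac27\bigl(1-\chi(i+j+1)\bigr).
\]
Replacing $(i,j)$ by $(j+D,i)$ exchanges the two sites and changes the sign of $\chi$. So the rates depend only on the sites, and not on their representatives.

\begin{lem}\label{words}
There are words $W_{ij}$, for all sites $i\ne j$, with the following properties. They have a common length $K$, and $W_{ij}$ has the red proportion prescribed for site $i$. If $i$ and $j$ are not marginal, then every alignment of an interval $X$ of $W_{ij}^\infty$ with an interval $Y$ of the reverse of $W_{ji}^\infty$ has weight at most
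\[
(a_{ij}+1/\lambda)|X|+(a_{ji}+1/\lambda)|Y|+O(1).
\]
\end{lem}

\begin{proof}
Let $i,j$ be non-marginal sites in blocks $I,J$. If they are not opposed, then $(I+J)w$ and $(I+J+2)w$ are consecutive walls. The number $i+j+1$ lies between them, at distance at least $\lambda$ from both. So in this case one of the two rates is $0$.

Let $\alpha\le\beta$ be the two rates; note that $\alpha\le2/7<3/7$. Let $p_1,p_2$ be the color proportions at the site whose rate is $\alpha$. Let $q_c$ be the proportion, at the other site, of the color that can be matched with $c$. Case (a) of Lemma \ref{sevenths} applies if the sites are opposed, and case (b) applies if they are not.

Give the word $U$ of Lemma \ref{pair}, with $\eps=1/\lambda$, to the site of rate $\alpha$, and give $V$ to the other site. For pairs that contain a marginal site, use arbitrary words with the right proportions. Finally, replace the finitely many words by powers of a common length.
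\end{proof}

\begin{constr}\label{points}
Choose points $v_0,\dots,v_{D-1}$ counterclockwise on the unit circle. At $v_i$ use coordinates $(s,t)$, with $s$ along the counterclockwise tangent and $t$ along the inward normal. The chord from $v_i$ to $v_j$ has direction $(\kappa_{ij},1)$, where $\kappa_{ij}$ is the cotangent of half the counterclockwise angle from $v_i$ to $v_j$. We choose the points generically, so that for each $i$ the numbers $\kappa_{ij}$, $j\ne i$, are linearly independent over $\Q$.

Apply Lemma \ref{sundial} to these numbers and the words $W_{ij}$, $j\ne i$, and call the result $Q_i$. The number $m$ is the same for all $i$, because $\{r,b\}=\{4K/7,3K/7\}$.

Let $T$ be a large integer. The $i$th \emph{cluster} is the union of $Q_i+(Kh,0)$ for $0\le h<T$, shrunk towards $v_i$ by a very small factor $\delta$. Finally, perturb all points very slightly into general position. Slots and coordinates always refer to the points before shrinking and perturbing.
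\end{constr}

The set has $N=mKTD$ points. Half of them are red, because the number of blocks is even. From now on, $O(\cdot)$ may depend on $\lambda$ but not on $T$.

Enclose each cluster in a disc centered at its site, with radius proportional to $\delta$.

\begin{lem}\label{geometry}
There is a constant $C$, independent of $T$, such that the following hold if $\delta$ and the perturbation are small enough.
\begin{itemize}
\item[(a)] No line meets three of the discs. If two chords with four distinct sites as endpoints cross, then so do any two segments joining the corresponding clusters.
\item[(b)] Let $A,A'$ lie in cluster $i$ and $B,B'$ in cluster $j$. If the $j$-slot of $A$ is smaller than that of $A'$, and the $i$-slot of $B$ is smaller than that of $B'$, then $AB$ crosses $A'B'$.
\item[(c)] Suppose that $j$ precedes $j'$ when we go counterclockwise from $i$. If $A,A'$ lie in cluster $i$ and $s(A')>s(A)+C$, then every segment from $A$ to cluster $j$ crosses every segment from $A'$ to cluster $j'$.
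\item[(d)] Every slot of a point differs from its coordinate $s$ by at most $C$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear. Part (d) holds because the coordinates $t$ are bounded independently of $T$.

For (b), consider signed distances from the line $v_iv_j$. In cluster $i$ the signed distance is a positive constant times $\delta(s-\kappa_{ij}t)$. In cluster $j$ the corresponding formula has the opposite sign. So $A'-A$ and $B'-B$ point to opposite sides of this line, each by an amount of order $\delta$. For fixed $T$, the diameters of the clusters and the angles between the two segments and the chord are also of order at most $\delta$. Thus the displacements along the chord affect the comparison only by terms of order $\delta^2$. The two segments therefore appear in opposite orders near their two ends, and they cross.

For (c), work in the unshrunk coordinates at $v_i$. As $\delta\to0$, the two segments tend to rays from $A$ and $A'$ with directions $(\kappa_{ij},1)$ and $(\kappa_{ij'},1)$. We have $\kappa_{ij}>\kappa_{ij'}$, and the coordinates $t$ are bounded. So the rays cross once $s(A')-s(A)$ exceeds a suitable constant.

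All these properties survive a small enough perturbation.
\end{proof}

Now let $M$ be a separated matching, and let $L$ be a line crossing all its edges. Discard every edge that has an endpoint in a marginal cluster, or in a cluster whose disc meets $L$. This removes at most $2N/\lambda+2N/D$ edges. Let $M'$ be the set of remaining edges.

Every edge of $M'$ joins clusters on opposite sides of $L$. Represent the sites by $D$ consecutive integers, so that the sites on one side of $L$ come before those on the other side. Call a pair $(i,j)$ with $i>j$ a \emph{cell} if some edge of $M'$ joins clusters $i$ and $j$. By Lemma \ref{geometry}(a), the cells can be listed as $(i_1,j_1),\dots,(i_z,j_z)$ with
\[
i_1\le\dots\le i_z,\qquad j_1\ge\dots\ge j_z.
\]
In particular $z\le D$.

Give a point of cluster $i$ the \emph{position} $i+s/(KT)\in[i,i+1)$. For the $e$th cell, let $[x_e^-,x_e^+]$ and $[y_e^-,y_e^+]$ be the intervals spanned by the positions of the endpoints of its edges in clusters $i_e$ and $j_e$, respectively. Let $\Delta x_e$ and $\Delta y_e$ be their lengths. Lemma \ref{geometry}(c) gives
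\begin{equation}\label{order}
x_e^+\le x_{e+1}^-+\frac{C}{KT},\qquad y_{e+1}^+\le y_e^-+\frac{C}{KT}.
\end{equation}

Let $H$ be an antiderivative of $\chi$, and define the \emph{potential}
\[
\Phi(x,y)=\tfrac27\bigl(x-y+H(x+y)\bigr).
\]
Both $\partial\Phi/\partial x$ and $-\partial\Phi/\partial y$ lie in $[0,4/7]$. Any two values of $H$ differ by at most $2w$.

\begin{lem}\label{cell}
The number of edges of $M'$ in the $e$th cell is at most
\[
mKT\Bigl(\Phi(x_e^+,y_e^-)-\Phi(x_e^-,y_e^+)+\frac2\lambda(\Delta x_e+\Delta y_e)\Bigr)+O(1).
\]
\end{lem}

\begin{proof}
Write $(i,j)$ for the cell. Each of its edges determines a $j$-slot in cluster $i$ and an $i$-slot in cluster $j$. Let each edge contribute weight $1/m$ to this pair of slots. A slot holds at most $m$ points, all of the color prescribed by the word. So by Lemma \ref{geometry}(b), we obtain an alignment of $W_{ij}^\infty$ with the reverse of $W_{ji}^\infty$.

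By Lemma \ref{geometry}(d), the slots used lie in intervals of lengths $KT\Delta x_e+O(1)$ and $KT\Delta y_e+O(1)$. Lemma \ref{words} now bounds the number of edges by
\[
mKT\bigl((a_{ij}+1/\lambda)\Delta x_e+(a_{ji}+1/\lambda)\Delta y_e\bigr)+O(1).
\]
On the square $[i,i+1]\times[j,j+1]$, the sum $x+y$ is within $1$ of $i+j+1$. Therefore $\partial\Phi/\partial x\ge a_{ij}-1/\lambda$ and $-\partial\Phi/\partial y\ge a_{ji}-1/\lambda$ there, and the lemma follows.
\end{proof}

It remains to add up these bounds. By \eqref{order} and the monotonicity of $\Phi$,
\[
\Phi(x_{e+1}^-,y_{e+1}^+)\ge\Phi(x_e^+,y_e^-)-O(1/T).
\]
Hence the differences of $\Phi$ add up to at most
\[
\Phi(x_z^+,y_z^-)-\Phi(x_1^-,y_1^+)+O(1/T)\le\tfrac27(D+2w)+O(1/T).
\]
Similarly, $\sum_e(\Delta x_e+\Delta y_e)\le D+O(1/T)$. Recall that $N=mKTD$, and add back the discarded edges. We obtain
\[
|M|\le\Bigl(\frac27+\frac{4w}{7D}+\frac4\lambda+\frac2D\Bigr)N+O(1)\le\Bigl(\frac27+\frac5\lambda\Bigr)N+O(1).
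\]
For an arbitrary $n$, take the least $T$ with $mKTD\ge2n$ and delete $O(1)$ points, equally many of each color. Since $\lambda$ can be arbitrarily large, Theorem \ref{main} follows. \hfill$\Box$

\section{Unbalanced necklaces}\label{unbalanced}

We now prove Theorem \ref{circle}. Consider a necklace with $r=pN$ red and $b=qN$ blue beads, and index its beads periodically by $\Z$. The lower bounds in the two models have a common first part.

For an integer $s\ge0$, define a walk $z$ in $\{0,\dots,s\}$ that starts at $z(0)=0$:
\[
z(i)=\begin{cases}\min(z(i-1)+1,\,s)&\text{if bead $i$ is red,}\\ \max(z(i-1)-1,\,0)&\text{if bead $i$ is blue.}\end{cases}
\]
The effect of one turn around the necklace is a monotone map, so $z(0)\le z(N)\le z(2N)\le\cdots$. Thus $z$ eventually has period $N$. We replace $z$ by this periodic sequence, extended to $\Z$.

Bead $i$ is \emph{free} if $z(i)=z(i-1)$. Otherwise its \emph{level} is $\max(z(i-1),z(i))$. So free red beads occur at height $s$, and free blue beads at height $0$. By periodicity, each level $e$ contains the same number $n_e$ of red and of blue beads of the necklace. Put $a=a(s)=n_1+\dots+n_s$, and note that $a\le N/2$.

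\begin{lem}\label{window}
If $0<\alpha\le\min(p,q)$, then for some $s\ge1$ we have $0\le a-\alpha N\le\min(n_1,n_s)$.
\end{lem}

\begin{proof}
We have $a(0)=0$. If $s>N$, the periodic walk cannot visit both $0$ and $s$. Then all free beads have the same color, and $a(s)=\min(r,b)$. So there is a least $s$ with $a(s)\ge\alpha N$.

Let $z'$ be the walk for $s-1$. By induction along the two walks, $z-z'\in\{0,1\}$ at all times. Hence a bead that is free for $z$ is also free for $z'$. A bead that is free only for $z'$ is either a red bead of level $s$ or a blue bead of level $1$. Counting each color separately gives $a(s)-a(s-1)\le\min(n_1,n_s)$.
\end{proof}

Define two counters $R,B\colon\Z\to\Z$. The counter $R$ increases by one at every red bead and at every free blue bead. The counter $B$ increases by one at every blue bead and at every free red bead. We normalize them so that $R-B=z$. Both increase by $N-a$ in one turn. Put
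\[
\psi(i,j)=\begin{cases}\max\bigl(R(i)+B(j),\ B(i)+R(j)\bigr)&\text{(heterogeneous model),}\\ \max\bigl(R(i)+R(j)-s,\ B(i)+B(j)\bigr)&\text{(homogeneous model).}\end{cases}
\]
The function $\psi$ is symmetric and non-decreasing in each variable, and $\psi(i+N,j)=\psi(i,j)+N-a$. Call the pair $(i,j)$ \emph{good} if its colors can be matched and
\[
\psi(i-1,j)=\psi(i,j-1)<\psi(i,j).
\]
The common value on the left is the \emph{label} of the pair. Being good depends only on the unordered pair of beads.

\begin{lem}\label{labels}
If $g$ unordered pairs of distinct beads are good, then some separated matching has at least $g/(N-a)$ edges.
\end{lem}

\begin{proof}
Consider the good pairs $(i,j)$ with $j<i<j+N$ and a fixed label $t$. Suppose that two different ones satisfy $i\le i'$ and $j\le j'$. Then $\psi(i'-1,j')$ or $\psi(i',j'-1)$ is at least $\psi(i,j)>t$, a contradiction. So the intervals $[j,i]$ are strictly nested, and the pairs form a separated matching.

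The representatives of a fixed pair of beads are obtained from one another by repeating the step $(i,j)\mapsto(j+N,i)$. Each step raises the label by $N-a$. So every good pair occurs in exactly one of the matchings with $0\le t<N-a$.
\end{proof}

In both models we will use the identity
\begin{equation}\label{square}
(2\alpha-\alpha^2)N^2-a^2=2\alpha N(N-a)-(a-\alpha N)^2.
\end{equation}

\subsection{Heterogeneous case}

Let $\alpha=1-\sqrt{p^2+q^2}$. Then $0<\alpha<\min(p,q)$ and $2\alpha-\alpha^2=2pq$. Choose $s$ by Lemma \ref{window}.

Let bead $i$ be red and bead $j$ blue. The term $R(i)+B(j)$ drops by exactly one when either variable is decreased by one. So the pair is good if this term attains the maximum at both $(i-1,j)$ and $(i,j-1)$, that is, if
\[
z(i-1)\ge z(j)\quad\text{and}\quad z(i)\ge z(j-1).
\]
This holds if one of the two beads is free. It also holds if the level of $i$ is at least the level of $j$. Therefore
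\[
2g\ge2rb-2\sum_{e<e'}n_en_{e'}\ge2pqN^2-a^2+n_s^2\ge2\alpha N(N-a),
\]
where the last step uses \eqref{square} and Lemma \ref{window}. By Lemma \ref{labels}, every necklace satisfies $\sigma\ge2\alpha N$.

\subsection{Homogeneous case}

Halving the majority color gives $\sigma\ge\max(p,q)N-1$. Now let $1/3\le p\le2/3$ and $\alpha=1-\sqrt{2pq}$. Then $0<\alpha\le\min(p,q)$ and $2\alpha-\alpha^2=p^2+q^2$. Choose $s$ by Lemma \ref{window}.

As before, a pair of red beads is good if $z(i-1)+z(j)$ and $z(i)+z(j-1)$ are both at least $s$. A pair of blue beads is good if both are at most $s$. So a monochromatic pair that contains a free bead is good. For beads of levels $e$ and $e'$, a red pair is good if $e+e'\ge s+1$, and a blue pair is good if $e+e'\le s+1$.

Hence at most $a^2-\sum_en_en_{s+1-e}$ ordered monochromatic pairs fail to be good. Removing the $N$ pairs that consist of the same bead twice, we get
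\[
2g\ge(p^2+q^2)N^2-a^2+n_1n_s-N\ge2\alpha N(N-a)-N.
\]
By Lemma \ref{labels}, every necklace satisfies $\sigma\ge2\alpha N-2$.

\subsection{Upper bounds}

Recoloring or inserting a bead changes $\sigma$ by at most $2$. So we may assume that $p$ is rational, and it is enough to construct necklaces for all large $N$ in an arithmetic progression. In the homogeneous model, assume first that $1/3<p<2/3$; the endpoints follow by continuity.

Let $\alpha$ be as in the corresponding case above. Take $(p_1,p_2)=(p,q)$. Take $(q_1,q_2)=(q,p)$ in the heterogeneous model and $(q_1,q_2)=(p,q)$ in the homogeneous model. With $\beta=\alpha$, condition \eqref{cond} holds with equality, and $\alpha<\min(p,q)$. So \eqref{cond} also holds when both parameters are replaced by a slightly larger rational $\alpha'$. We use Construction \ref{dust} with these parameters.

\begin{constr}\label{necklace}
Fix $\eps>0$ and a large integer $h$. Choose integers $u_1,\dots,u_h$, each much larger than the previous one. Then choose $v_h,\dots,v_1$, in this order, each much larger than all numbers chosen before. Put $U_i=U(u_i,v_i)$. The choices are made so that \eqref{scales} holds with $U=U_i$, $V=U_j$ and $\ell=u_j$ whenever $i<j$. The necklace consists of $h$ parts of equal length, and the $i$th part is a power of $U_i$.
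\end{constr}

Let $M$ be a separated matching. Its separating line splits at most two parts, and at most $2N/h$ edges have an endpoint in these. The other edges join at most $h$ pairs of distinct parts. For each such pair, the edges form an alignment of two intervals, and all these intervals are pairwise disjoint. Lemma \ref{pair} gives
\[
|M|\le(\alpha'+\eps)N+2N/h+O(1).
\]
Letting $\alpha'\to\alpha$, $\eps\to0$ and $h\to\infty$ yields the upper bound $2\alpha$ in both models.

It remains to treat the homogeneous model with $p>2/3$; the case $p<1/3$ is symmetric. For $p=2/3$ we have just found necklaces with $r$ red beads and $\sigma\le r+o(r)$. Deleting blue beads cannot increase $\sigma$. Hence $\mu_p^{\ho}\le p$ for every $p\ge2/3$, and the proof of Theorem \ref{circle} is complete. \hfill$\Box$

\end{document}
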